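\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\G}{\Gamma}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\IA}{IA}
\DeclareMathOperator{\OA}{OA}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\ab}{ab}
\DeclareMathOperator{\ann}{ann}
\numberwithin{equation}{section}

\begin{document}

\title[Fixed points and the Johnson filtration]{Fixed points and homological
finiteness in the Johnson filtration of $\Aut(F_n)$}
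\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 20E36, 20J05. Secondary 20F28, 20F65.}
\keywords{Torelli group, Johnson filtration, Alexander invariant, fixed point,
Bieri--Neumann--Strebel invariant.}

\begin{abstract}
Papadima and Suciu proved that the second term of the Johnson filtration of
$\Aut(F_n)$ has finite first Betti number when $n\ge 5$. We give a short,
elementary proof, based on the fact that multiplying a free generator on the
left commutes with multiplying it on the right. The proof works over the
integers, and for all $n\ge 3$. Combined with theorems of
Bieri--Neumann--Strebel and Brown, it also shows that the commutator subgroup
of $\IA_3$ is finitely generated.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\label{sect:intro}

\subsection{Overview}

Write $F_n$ for the free group of rank $n$, and $\G^s$ for the terms of its
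lower central series. The automorphisms of $F_n$ that act trivially on
$F_n/\G^{s+1}$ form the term $J^s_n$ of the Andreadakis--Johnson filtration.
The first term is the Torelli group $\IA_n$, and the second is its derived
subgroup, $\IA_n'$.

Cohen, Heap, and Pettet \cite{CHP} conjectured that $H^i(J_n^s,\Z)$ is
infinitely generated whenever $n\ge 3$, $s\ge 2$, and $1\le i\le n-2$.
Papadima and Suciu \cite[Theorem 1.2]{PS} refuted this by showing that
$\dim_{\Q}H^1(J^2_n,\Q)<\infty$ for $n\ge 5$. Our aim is to give a simple
proof of their theorem, in the following stronger form.

\begin{theorem}
\label{thm:main}
For every $n\ge 3$, the abelian group $H_1(J_n^2,\Z)$ is finitely generated.
In particular, $\dim_{\Q}H^1(J^2_n,\Q)<\infty$.
\end{theorem}

The proof takes two classical facts about free groups as given: Magnus's
generating set for $\IA_n$, and the identification of $\G^2/\G^3$ with an
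exterior square. The bound on $n$ is sharp, since $\IA_2\cong F_2$.

\subsection{Earlier proofs}

The argument of \cite{PS} follows a strategy of Dimca and Papadima \cite{DP}.
It computes a resonance variety of the outer Torelli group
$\OA_n=\IA_n/\Inn(F_n)$ by representation theory, passes to the characteristic
variety by arithmetic group symmetry, and then returns to $\IA_n$.

Three later papers give other proofs, all for $n\ge 4$. Ershov and He \cite{EH}
showed that $\IA_n'$ is finitely generated and that $\IA_n/\IA_n''$ is
nilpotent. They move a character into good position by a computation with
elementary matrices, and then use a list of relations among the Magnus
generators. Church, Ershov, and Putman \cite{CEP} reproved finite generation,
combining the Bieri--Neumann--Strebel (BNS) criterion with a Zariski density
argument. Gaifullin \cite{Ga} proved that $H_1(\IA_n',\Z)$ is finitely
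generated from a criterion for modules over Laurent polynomial rings, together
with a displacement property of the $\SL_n(\Z)$-action on the abelianization
of $\IA_n$.

Gaifullin's method also handles $H_1(\OA_3',\Z)$, but he notes that it does
not reach $H_1(\IA_3',\Z)$. Ershov and He \cite[\S1.6]{EH} had expected the
latter group to have infinite rank.

\subsection{A fixed point property}

By a \emph{character} of a group $G$ we mean a homomorphism
$\chi\colon G\to\R$.

\begin{definition}
\label{def:action}
Let $\chi$ be a non-zero character of $G$. An element $g\in G$ is
\emph{live} if $\chi(g)\ne 0$. A \emph{$\chi$-action} is an action of $G$ on a
set in which every live element has exactly one fixed point.
\end{definition}

\begin{theorem}
\label{thm:fix}
Let $n\ge 3$, and let $\chi$ be a non-zero character of $\IA_n$. Then every
$\chi$-action of $\IA_n$ has a global fixed point.
\end{theorem}

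Applied to actions on an affine line, this gives Theorem \ref{thm:main}.
Applied to the set of lines in an $\R$-tree, it gives the next result, which
to the best of our knowledge is new for $n=3$.

\begin{theorem}
\label{thm:fg}
For every $n\ge 3$, the group $J_n^2$ is finitely generated.
\end{theorem}

Our outline is that of Ershov and He \cite[\S\S2--3]{EH}: choose a basis of
$F_n$ that makes certain automorphisms live, and then propagate a fixed point.
Definition \ref{def:action} is the common form of their arguments for cocycles
and for trees. Propagation along commuting elements goes back at least to
\cite{MV,OK,KMM}, and our choice of basis is a one-variable instance of the
genericity argument in \cite{CEP}.

The simplification comes from propagating through a subgroup, rather than from
one generator to the next. The automorphisms that multiply a basis element
$x_a$ on the left by a product of commutators in the other basis elements form
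a group $L_a$. This group commutes with the corresponding right
multiplications, and every Magnus generator normalizes one of $L_1$, $L_2$,
$L_3$. So three basis elements are enough, and a single explicit substitution
puts the character in good position. The proof of Theorem \ref{thm:main} needs
no jump loci, algebraic groups, or BNS theory.

\subsection{Organization of the paper}

In Section \ref{sect:char} we choose a basis adapted to a character, and in
Section \ref{sect:fix} we prove Theorem \ref{thm:fix}. Section \ref{sect:alex}
relates the Alexander invariant of a group to its affine actions. Theorems
\ref{thm:main} and \ref{thm:fg} are deduced in Section \ref{sect:finite}.

\section{The Torelli group and its characters}
\label{sect:char}

This section describes how the values of a character on the Magnus generators
depend on the basis of $F_n$. Throughout, $n\ge 3$, commutators are
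$(x,y)=xyx^{-1}y^{-1}$, and $\Ad_x$ is the automorphism $y\mapsto xyx^{-1}$.

\subsection{Magnus generators and the Johnson homomorphism}

Given a basis $x_1,\dots,x_n$ of $F_n$ and distinct indices $i,j,k$, define
automorphisms
\[
\alpha_{ij}\colon x_i\mapsto x_jx_ix_j^{-1},
\qquad
\alpha_{ijk}\colon x_i\mapsto x_i(x_j,x_k),
\]
each fixing the other basis elements. Note that
$\alpha_{ikj}=\alpha_{ijk}^{-1}$.

\begin{theorem}[Magnus \cite{Ma}]
\label{thm:magnus}
For any basis of $F_n$, the automorphisms $\alpha_{ij}$ and $\alpha_{ijk}$
generate $\IA_n$.
\end{theorem}

Let $H=F_n/\G^2$, let $e_i\in H$ be the class of $x_i$, and let $\{e_i^*\}$ be
the dual basis. The commutator identifies $\bigwedge^2H$ with $\G^2/\G^3$; see
\cite[Chapter 5]{MKS}. This subgroup is central in $F_n/\G^3$. Hence, for
$\alpha\in\IA_n$, the map $x\mapsto\alpha(x)x^{-1}$ induces a homomorphism
$\tau(\alpha)\colon H\to\bigwedge^2H$. In particular, $\alpha$ acts trivially
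on $\G^2/\G^3$, and so $\tau(\alpha\beta)=\tau(\alpha)+\tau(\beta)$. The
resulting \emph{Johnson homomorphism},
$\tau\colon\IA_n\to H^*\otimes\bigwedge^2H$, has kernel $J_n^2$. It is defined
without reference to a basis, and in every basis
\begin{equation}
\label{eq:tau}
\tau(\alpha_{ij})=e_i^*\otimes(e_j\wedge e_i),
\qquad
\tau(\alpha_{ijk})=e_i^*\otimes(e_j\wedge e_k).
\end{equation}

Thus $\tau$ takes the generating set consisting of the $\alpha_{ij}$ and the
$\alpha_{ijk}$ with $j<k$ bijectively to a basis of a free abelian group.
Therefore $\tau$ induces an isomorphism
$(\IA_n)_{\ab}\cong H^*\otimes\bigwedge^2H$, and we recover the well-known
equality \cite{An,Ba}
\begin{equation}
\label{eq:j2}
J_n^2=\IA_n'.
\end{equation}

\subsection{Choosing a basis}

By the above, a character $\chi$ of $\IA_n$ factors through $\tau$. So there
is a trilinear form $\lambda\colon H^*\times H\times H\to\R$, alternating in
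its last two arguments, such that
\begin{equation}
\label{eq:lambda}
\chi(\alpha_{ij})=\lambda(e_i^*,e_j,e_i),
\qquad
\chi(\alpha_{ijk})=\lambda(e_i^*,e_j,e_k)
\end{equation}
for every basis of $F_n$.

\begin{lemma}
\label{lem:basis}
Let $\chi$ be a non-zero character of $\IA_n$. There is a basis of $F_n$ for
which one of the following holds.
\begin{enumerate}
\item\label{b1} The elements $\alpha_{123}$, $\alpha_{213}$, $\alpha_{312}$,
$\alpha_{12}$, $\alpha_{13}$ are live.
\item\label{b2} The elements $\alpha_{21}$, $\alpha_{31}$, $\Ad_{x_1}$ are live.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose first that some $\alpha_{ijk}$ is live for some basis. After
renumbering, $c=\lambda(e_1^*,e_2,e_3)\ne 0$. Replace $x_1$ by
$x_1x_2^mx_3^m$, where $m\in\Z$. This replaces $e_1$ by $u=e_1+me_2+me_3$ and
$e_i^*$ by $e_i^*-me_1^*$ for $i=2,3$, and leaves the other vectors of both
bases unchanged. For the new basis, \eqref{eq:lambda} gives
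$\chi(\alpha_{123})=c$ and
\begin{alignat*}{2}
\chi(\alpha_{213})&=\lambda(e_2^*-me_1^*,u,e_3)&&=-cm^2+O(m),\\
\chi(\alpha_{312})&=\lambda(e_3^*-me_1^*,u,e_2)&&=cm^2+O(m),\\
\chi(\alpha_{12})&=\lambda(e_1^*,e_2,u)&&=cm+O(1),\\
\chi(\alpha_{13})&=\lambda(e_1^*,e_3,u)&&=-cm+O(1).
\end{alignat*}
Hence \eqref{b1} holds for large $m$.

Suppose now that $\chi(\alpha_{ijk})=0$ for every basis and all distinct
$i,j,k$. Fix a basis. Applying the assumption to this basis, and to the one
obtained by replacing $x_k$ with $x_kx_i$, we find that
\[
0=\lambda(e_i^*-e_k^*,\,e_j,\,e_k+e_i)=\chi(\alpha_{ij})-\chi(\alpha_{kj}).
\]
So $\chi(\alpha_{ij})$ depends only on $j$. Since $\chi\ne 0$, we may renumber
so that $\chi(\alpha_{21})=\dots=\chi(\alpha_{n1})\ne 0$. As
$\Ad_{x_1}=\alpha_{21}\cdots\alpha_{n1}$, this gives \eqref{b2}.
\end{proof}

\section{Normalizers and fixed points}
\label{sect:fix}

Here we prove Theorem \ref{thm:fix}, after two short lemmas.

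\subsection{Propagating a fixed point}

The first lemma holds for any $\chi$-action of any group.

\begin{lemma}
\label{lem:norm}
Suppose a subgroup $N$ contains a live element and fixes a point $p$. Then the
normalizer of $N$ fixes $p$. In particular, an element that commutes with a
live element $g$ fixes the fixed point of $g$.
\end{lemma}

\begin{proof}
The fixed point set of $N$ is $\{p\}$, and the normalizer preserves this set.
For the second assertion, take $N=\langle g\rangle$.
\end{proof}

\subsection{Left multiplications}

Fix a basis of $F_n$ and an index $a$. Let $A$ be the subgroup generated by
the $x_i$ with $i\ne a$. For $w\in A'$, let $\ell_w$ be the automorphism that
fixes $A$ pointwise and sends $x_a$ to $wx_a$. These automorphisms form a
subgroup $L_a$ of $\IA_n$.

We say that $\alpha_{ij}$ \emph{avoids} $a$ if $j\ne a$, and that
$\alpha_{ijk}$ \emph{avoids} $a$ if $j,k\ne a$. In both cases, $i=a$ is
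allowed.

\begin{lemma}
\label{lem:left}
The subgroup $L_a$ has the following properties.
\begin{enumerate}
\item\label{l1} Each $\alpha_{ajk}$ commutes with every element of $L_a$.
\item\label{l2} If some $\alpha_{ajk}$ is live, then $L_a$ contains a live
element.
\item\label{l3} Every Magnus generator that avoids $a$ normalizes $L_a$.
\end{enumerate}
\end{lemma}

\begin{proof}
\eqref{l1} Both $\ell_w\alpha_{ajk}$ and $\alpha_{ajk}\ell_w$ fix $A$
pointwise and send $x_a$ to $wx_a(x_j,x_k)$.

\eqref{l2} The automorphisms $\ell_{(x_j,x_k)}$ and $\alpha_{ajk}$ have the
same image under $\tau$.

\eqref{l3} Such a generator $\sigma$ satisfies $\sigma(A)=A$ and
$\sigma(x_a)=ux_av$, for some $u,v\in A$. The conjugate
$\sigma\ell_w\sigma^{-1}$ fixes $A$ pointwise and sends $ux_av$ to
$\sigma(w)ux_av$. Hence $\sigma\ell_w\sigma^{-1}=\ell_{u^{-1}\sigma(w)u}$, and
$w\mapsto u^{-1}\sigma(w)u$ is a bijection of $A'$.
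\end{proof}

\subsection{A global fixed point}

\begin{proof}[Proof of Theorem \ref{thm:fix}]
Choose a basis as in Lemma \ref{lem:basis}.

\emph{Case \eqref{b1}.} Let $p_1,p_2,p_3$ be the fixed points of
$\alpha_{123},\alpha_{213},\alpha_{312}$, respectively, and let
$a\in\{1,2,3\}$. By Lemmas \ref{lem:left}\eqref{l1} and \ref{lem:norm}, the
group $L_a$ fixes $p_a$. By Lemma \ref{lem:left}\eqref{l2}, it contains a live
element. Lemmas \ref{lem:left}\eqref{l3} and \ref{lem:norm} now show that
every Magnus generator avoiding $a$ fixes $p_a$.

The live element $\alpha_{13}$ avoids both $1$ and $2$, so $p_1=p_2$. The live
element $\alpha_{12}$ avoids both $1$ and $3$, so $p_1=p_3$. Every Magnus
generator avoids at least one of $1,2,3$, and therefore fixes this common
point.

\emph{Case \eqref{b2}.} The live elements $\alpha_{21}$ and $\alpha_{31}$
commute, so they have the same fixed point $p$. Each $x_i$ is fixed by one of
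these two automorphisms, which then commutes with $\Ad_{x_i}$. By Lemma
\ref{lem:norm}, the group $\Inn(F_n)$ fixes $p$. This group is normal in
$\IA_n$ and contains the live element $\Ad_{x_1}$. By Lemma \ref{lem:norm}
again, $\IA_n$ fixes $p$.
\end{proof}

\section{The Alexander invariant and affine actions}
\label{sect:alex}

The \emph{Alexander invariant} of a group $G$ is the abelian group
$B=G'/G''=H_1(G',\Z)$, on which the ring $R=\Z G_{\ab}$ acts by conjugation.
The next proposition is a fixed point version of the finiteness tests used in
\cite[\S6]{PS} and \cite[Theorem D]{Ga}. We prove it directly.

\begin{prop}
\label{prop:alex}
Let $G$ be a finitely generated group. If $B$ is not finitely generated as an
abelian group, then there is a non-zero character $\chi$, and a $\chi$-action
of $G$ with no global fixed point.
\end{prop}

\begin{proof}
Let $g_1,\dots,g_d$ generate $G$. The commutators $(g_i,g_j)$ normally
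generate $G'$, so $B$ is a finitely generated $R$-module.

For $g\in G$, let $S_g\subset R$ be the multiplicative set generated by the
elements $g^m-1$ with $m\ge 1$. Each element of $S_g$ is a monic integer
polynomial in $g$ with constant term $\pm 1$. If every $S_{g_i}$ met
$\ann(B)$, then all the $g_i^{\pm 1}$ would be integral over $\Z$ in
$R/\ann(B)$. This ring, and hence $B$, would then be finitely generated as an
abelian group. So we may pick $g$ for which $S=S_g$ misses $\ann(B)$.

The localization $S^{-1}B$ is then a non-zero, finitely generated
$S^{-1}R$-module. It therefore has a simple quotient, which we identify with a
residue field $\Bbbk$ of $S^{-1}R$. The maps $R\to\Bbbk$ and $B\to\Bbbk$ give
a homomorphism $\rho\colon G\to\Bbbk^{\times}$ and a non-zero homomorphism
$t\colon G'\to(\Bbbk,+)$, with
\[
t(hyh^{-1})=\rho(h)\,t(y)\qquad\text{for all $h\in G$ and $y\in G'$.}
\]
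The elements of $S$ are invertible in $\Bbbk$, so $\rho(g)$ has infinite
order. Hence the finitely generated abelian group $\rho(G)$ maps onto $\Z$.
Let $\chi$ be the composite $G\to\rho(G)\to\Z$.

The identity $(g,hh')=(g,h)\cdot h(g,h')h^{-1}$ shows that
\[
h\cdot z=\rho(h)\,z+t\big((g,h)\big)
\]
defines an action of $G$ on $\Bbbk$. If $h$ is live, then $\rho(h)\ne 1$, and
so $h$ has exactly one fixed point. On the other hand, an element $y\in G'$
acts as translation by $(\rho(g)-1)\,t(y)$. If $t(y)\ne 0$, it fixes no point.
\end{proof}

\section{Homological finiteness}
\label{sect:finite}

It remains to apply the fixed point theorem, first to affine lines and then to
trees.

\subsection{The first homology of $J_n^2$}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The group $\IA_n$ is finitely generated, by Theorem \ref{thm:magnus}. By
Theorem \ref{thm:fix} and Proposition \ref{prop:alex}, its Alexander invariant
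$B$ is a finitely generated abelian group. By \eqref{eq:j2}, we have
$H_1(J_n^2,\Z)=B$ and $H^1(J_n^2,\Q)=\Hom(B,\Q)$.
\end{proof}

\begin{remark}
Theorem \ref{thm:fix} also shows that $H^1(\IA_n,\C_\rho)=0$ for every
homomorphism $\rho\colon\IA_n\to\C^\times$ with infinite image. Indeed, a
cocycle $c$ defines the action $h\cdot z=\rho(h)z+c(h)$, which is a
$\chi$-action for $\chi$ as in the proof of Proposition \ref{prop:alex}, and a
global fixed point exhibits $c$ as a coboundary. For $n\ge 4$, Ershov and He
prove vanishing for all $\rho\ne 1$, which our argument does not give. For
$n=3$, that stronger statement is false \cite[Proposition 9.5]{EH}.
\end{remark}

\subsection{Finite generation of $J_n^2$}

For Theorem \ref{thm:fg} only, we use the following result. It combines the
BNS criterion with Brown's description of the BNS invariant; see
\cite[Theorem 2.2]{EH} for this formulation.

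\begin{theorem}[\cite{BNS,Br}]
\label{thm:bns}
Let $G$ be a finitely generated group. Suppose that, for each non-zero
character $\chi$, every isometric action of $G$ on an $\R$-tree with
translation length function $|\chi|$ leaves a line invariant. Then $G'$ is
finitely generated.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:fg}]
Let $\IA_n$ act on an $\R$-tree with translation length function $|\chi|$,
where $\chi\ne 0$. A live element is hyperbolic, so it preserves exactly one
line, namely its axis. The induced action on the set of lines is thus a
$\chi$-action, and Theorem \ref{thm:fix} provides an invariant line. Now apply
Theorem \ref{thm:bns} and \eqref{eq:j2}.
\end{proof}

It follows that, for $n\ge 3$, every subgroup of $\IA_n$ containing $\IA_n'$
is finitely generated. Passing to the quotient, so is every subgroup of
$\OA_n$ containing $\OA_n'$. The proofs give no explicit bounds, which leaves
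the following question.

\begin{question}
What is the first Betti number of $J_3^2$?
\end{question}

\begin{thebibliography}{99}

\bibitem{An} S.~Andreadakis,
\emph{On the automorphisms of free groups and free nilpotent groups},
Proc. London Math. Soc. (3) \textbf{15} (1965), 239--268.

\bibitem{Ba} S.~Bachmuth,
\emph{Induced automorphisms of free groups and free metabelian groups},
Trans. Amer. Math. Soc. \textbf{122} (1966), 1--17.

\bibitem{BNS} R.~Bieri, W.~D.~Neumann, R.~Strebel,
\emph{A geometric invariant of discrete groups},
Invent. Math. \textbf{90} (1987), 451--477.

\bibitem{Br} K.~S.~Brown,
\emph{Trees, valuations, and the Bieri--Neumann--Strebel invariant},
Invent. Math. \textbf{90} (1987), 479--504.

\bibitem{CEP} T.~Church, M.~Ershov, A.~Putman,
\emph{On finite generation of the Johnson filtrations},
J. Eur. Math. Soc. \textbf{24} (2022), 2875--2914.

\bibitem{CHP} F.~R.~Cohen, A.~Heap, A.~Pettet,
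\emph{On the Andreadakis--Johnson filtration of the automorphism group of a
free group}, J. Algebra \textbf{329} (2011), 72--91.

\bibitem{DP} A.~Dimca, S.~Papadima,
\emph{Arithmetic group symmetry and finiteness properties of Torelli groups},
Ann. of Math. (2) \textbf{177} (2013), 395--423.

\bibitem{EH} M.~Ershov, S.~He,
\emph{On finiteness properties of the Johnson filtrations},
Duke Math. J. \textbf{167} (2018), 1713--1759.

\bibitem{Ga} A.~A.~Gaifullin,
\emph{Finite generation of abelianizations of the genus $3$ Johnson kernel and
the commutator subgroup of the Torelli group for $\mathrm{Out}(F_3)$},
arXiv:2507.20710.

\bibitem{KMM} N.~Koban, J.~McCammond, J.~Meier,
\emph{The BNS-invariant for the pure braid groups},
Groups Geom. Dyn. \textbf{9} (2015), 665--682.

\bibitem{Ma} W.~Magnus,
\emph{\"Uber $n$-dimensionale Gittertransformationen},
Acta Math. \textbf{64} (1935), 353--367.

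\bibitem{MKS} W.~Magnus, A.~Karrass, D.~Solitar,
\emph{Combinatorial group theory}, Interscience, New York, 1966.

\bibitem{MV} J.~Meier, L.~VanWyk,
\emph{The Bieri--Neumann--Strebel invariants for graph groups},
Proc. London Math. Soc. (3) \textbf{71} (1995), 263--280.

\bibitem{OK} L.~A.~Orlandi-Korner,
\emph{The Bieri--Neumann--Strebel invariant for basis-conjugating
automorphisms of free groups},
Proc. Amer. Math. Soc. \textbf{128} (2000), 1257--1262.

\bibitem{PS} S.~Papadima, A.~I.~Suciu,
\emph{Homological finiteness in the Johnson filtration of the automorphism
group of a free group}, J. Topol. \textbf{5} (2012), 909--944.

\end{thebibliography}

\end{document}
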